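\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\sign}{\mathrm{sign}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title[Coagulation-fragmentation with size diffusion]{The Coagulation-Fragmentation Equation with Size Diffusion: Convergence to Equilibrium and Critical Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large time behavior of the coagulation-fragmentation equation with size diffusion is determined for a class of coefficients without detailed balance, with no smallness assumption. The class contains the model of Olesen, Ferkinghoff-Borg, Jensen, and Mathiesen and, for constant binary breakup, all kernels $k_0+k_1(x+y)+\kappa xy$. If the mass $\varrho$ satisfies $\kappa\varrho<2$, then there is a unique steady state, and it attracts all solutions exponentially fast, uniformly with respect to the initial value. The proof rests on a comparison principle for the twice integrated size distribution. If $\kappa\varrho>2$, then the second moment blows up in finite time. If $\kappa\varrho=2$, then solutions are global but the whole mass escapes to infinity. The mean size then grows exponentially, at a rate given by a zero of a fractional derivative of the Airy function, and the rescaled mass distribution converges to a universal profile.
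\end{abstract}

\maketitle

\section{Introduction}\label{S.1}

This paper is concerned with the large time behavior of the coagulation-fragmentation equation with size diffusion
\begin{subequations}\label{E}
\begin{align}
\partial_t\phi-\partial_x^2\phi&=\mathcal F(\phi)+\mathcal K(\phi)\,,\qquad (t,x)\in(0,\infty)^2\,,\\
\phi(t,0)&=0\,,\qquad t>0\,,\\
\phi(0,x)&=f(x)\,,\qquad x>0\,,
\end{align}
\end{subequations}
where
\begin{align*}
\mathcal F(\phi)(x)&:=-a(x)\phi(x)+\int_x^\infty a(y)b(x,y)\phi(y)\,\rd y\,,\\
\mathcal K(\phi)(x)&:=\frac12\int_0^xK(y,x-y)\phi(y)\phi(x-y)\,\rd y-\phi(x)\int_0^\infty K(x,y)\phi(y)\,\rd y\,.
\end{align*}
The unknown $\phi(t,x)\ge0$ is the density of particles of size $x$ at time $t$. Sizes fluctuate diffusively, and a particle disappears when its size reaches zero. Particles also break at rate $a$ into fragments distributed according to $b$, and they merge at rate $K$.

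The linear equation ($K=0$) with $a(x)=x$ and $b(x,y)=2/y$ was proposed in \cite{FJMOS} as a model for ice crystals. Merging at a constant rate was added in \cite{OFJM}, where steady states are explored by formal asymptotics and numerically. For $K=0$, Lauren\c{c}ot and Walker \cite{LW1} proved, for general $b$ and $a(x)\to\infty$, that solutions converge exponentially fast to the steady state with the same mass. They then established the well-posedness of the nonlinear problem \cite{LW2}, with global existence for a class of kernels which excludes $x+y$ and $xy$ when $a(x)=x$. To our knowledge, no convergence result is available for \eqref{E} when $K\ne0$, even for the model of \cite{OFJM}.

The usual route to equilibrium is through detailed balance and an entropy \cite{AB}. It is closed here, because a steady state of \eqref{E} carries a positive flux of particles through $x=0$. Even without diffusion, results beyond detailed balance are scarce. They concern small mass \cite{FM}, perturbations of constant kernels \cite{BT}, or particular coefficients \cite{DLP,DS}. Our aim is to describe the global dynamics of \eqref{E} for every mass.

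\medskip

As in \cite{LW1}, we put $X_m:=L_1((0,\infty),x^m\rd x)$ and $M_m(g):=\int_0^\infty x^mg(x)\,\rd x$. We write $X_{0,m}:=X_0\cap X_m$ and, for $\varrho>0$,
\[
\mathcal C_\varrho:=\{g\in X_{0,3}\ :\ g\ge0\,,\ M_1(g)=\varrho\}\,.
\]
We assume throughout that
\begin{equation}\label{A}
a(x)=x^\gamma\,,\qquad b(x,y)=\frac1yB\Big(\frac xy\Big)\,,\qquad \gamma\in(0,1]\,,
\end{equation}
where $B\in C((0,1])\cap L_1(0,1)$ is nonnegative, $\theta B(\theta)$ is bounded, and $\int_0^1\theta B(\theta)\,\rd\theta=1$. A diffusion coefficient and a prefactor in $a$ can be removed by rescaling $t$ and $x$. The kernel $K$ is measurable and symmetric, and there are $k\ge0$ and $\kappa\ge0$ such that
\begin{equation}\label{K}
\kappa xy\le K(x,y)\le\kappa xy+k(1+x+y)\,.
\end{equation}
A multiplicative part is allowed only together with the breakup law of \cite{FJMOS,OFJM}:
\begin{equation}\label{KB}
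\text{if }\kappa>0\,,\text{ then }\gamma=1\text{ and }B\equiv2\,.
\end{equation}

Let $e^{t\Delta}$ be the Dirichlet heat semigroup on $(0,\infty)$. A \emph{solution} on $[0,T)$ with initial value $f\in\mathcal C_\varrho$ is a nonnegative $\phi\in C([0,T),X_{0,2})$ such that $M_3(\phi)$ is locally bounded and
\begin{equation}\label{mild}
\phi(t)=e^{t\Delta}f+\int_0^te^{(t-s)\Delta}\big[\mathcal F(\phi(s))+\mathcal K(\phi(s))\big]\,\rd s\quad\text{ in }X_{0,1}\,.
\end{equation}
Solutions conserve mass, so that $\phi(t)\in\mathcal C_\varrho$. A \emph{steady state} is a solution which does not depend on $t$.

One constant plays a special role. With $\Ai$ the Airy function, let
\begin{equation}\label{Theta}
\Theta(\zeta):=\int_0^\infty r^{-1/3}\Ai''(\zeta+r)\,\rd r\,,\qquad\zeta\in\mathbb R\,.
\end{equation}
This function has a largest zero $-\zeta_*<0$ by Lemma~\ref{L.w}, and we set $\mu:=3^{2/3}\zeta_*$. Numerically, $\mu\approx1.37$.

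The first result separates three regimes and needs no further structure.

\begin{theorem}\label{T.1}
Assume \eqref{A}--\eqref{KB}. Each $f\in\mathcal C_\varrho$ gives rise to a unique maximal solution $\phi$ on an interval $[0,T_f)$. If $T_f<\infty$, then $M_2(\phi(t))\to\infty$ as $t\to T_f$.
\begin{itemize}
\item[(a)] If $\kappa\varrho<2$, then $T_f=\infty$ and, for $t_0>0$ and $m\ge0$,
\begin{equation}\label{univ}
\|\partial_x\phi(t)\|_{X_0}+M_m(\phi(t))\le C(t_0,m)\,,\qquad t\ge t_0\,,
\end{equation}
where $C(t_0,m)$ depends on $f$ only through $\varrho$. There is a steady state in $\mathcal C_\varrho$.
\item[(b)] If $\kappa\varrho=2$, then $T_f=\infty$ and
\[
\int_0^zx\phi(t,x)\,\rd x\le C(1+z)e^{-\mu t}\,,\qquad t,z\ge0\,.
\]
In particular, there is no steady state in $\mathcal C_\varrho$.
\item[(c)] If $\kappa\varrho>2$, then $T_f\le 2M_0(f)/(\varrho(\kappa\varrho-2))$.
\end{itemize}
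\end{theorem}

To identify the limit in case~(a), we add convexity assumptions. We require that $K\in C^2((0,\infty)^2)$ and
\begin{align}
&\partial_xK\ge0\,,\qquad\partial_x^2K\ge0\,,\qquad(\partial_xK+x\partial_x^2K)(x,y)\le k(1+y^\gamma)\,,\label{C1}\\
&K(\lambda x,\lambda y)\le\lambda^{1+\gamma}K(x,y)\,,\qquad\lambda\ge1\,.\label{C2}
\end{align}
For the fragmentation, we put $\eta(\theta):=\int_0^1\min\{\theta,r\}B(r)\,\rd r-\theta$ and require that
\begin{equation}\label{C3}
\Xi(\theta):=\theta^2B(\theta)+2\gamma\theta\eta'(\theta)-\gamma(1+\gamma)\eta(\theta)\ge0\,,\qquad\theta\in(0,1)\,.
\end{equation}
Conditions \eqref{C1} and \eqref{C2} hold for
\[
K(x,y)=k_0+k_1(x+y)+k_2(x^p+y^p)^{1/p}+\kappa xy
\]
with nonnegative coefficients and $p\ge1$, under \eqref{KB}. For the power law $B(\theta)=(\nu+2)\theta^\nu$ with $\nu\in(-1,0]$, one finds
\[
(\nu+1)\,\Xi(\theta)=\gamma(1-\gamma)\theta+(\nu+1-\gamma)(\nu+2-\gamma)\theta^{\nu+2}\,,
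\]
so that \eqref{C3} amounts to $\gamma\le1+\nu/2$. For $B\equiv2$ it thus holds for all $\gamma\in(0,1]$, and $\Xi\equiv0$ when $\gamma=1$. Our main result is the following.

\begin{theorem}\label{T.2}
Assume \eqref{A}--\eqref{KB} and \eqref{C1}--\eqref{C3}, and let $\varrho>0$ satisfy $\kappa\varrho<2$. Then $\mathcal C_\varrho$ contains exactly one steady state $\psi$. There are $\omega>0$ and, for each $m\ge0$, a constant $N_m$ such that, for every $f\in\mathcal C_\varrho$,
\[
\|\phi(t)-\psi\|_{X_m}\le N_me^{-\omega t}\,,\qquad t\ge1\,.
\]
The constants $\omega$ and $N_m$ depend on $f$ only through $\varrho$.
\end{theorem}

When $\kappa=0$, the mass is arbitrary. For the model of \cite{OFJM}, the flow is even a contraction with an explicit rate, once the unknown is replaced by
\begin{equation}\label{U}
U_g(z):=\int_0^\infty(x-z)_+\,g(x)\,\rd x\,,\qquad z\ge0\,.
\end{equation}

\begin{proposition}\label{P.3}
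Let $\gamma=1$, $B\equiv2$, and $K\equiv k_0\ge0$. Let $-\alpha_1\approx-2.338$ be the largest zero of $\Ai$. Any two solutions with initial values $f_1,f_2\in\mathcal C_\varrho$ satisfy
\[
\|U_{\phi_1(t)}-U_{\phi_2(t)}\|_{L_2}\le e^{-\alpha_1t}\|U_{f_1}-U_{f_2}\|_{L_2}\,,\qquad t\ge0\,.
\]
\end{proposition}

The rate $\alpha_1$ depends on neither $\varrho$ nor $k_0$. It is the relaxation rate of the linear model computed in \cite{FJMOS,OFJM}.

\medskip

We turn to the critical mass. For $K=xy$ and no diffusion, the threshold was predicted by Vigil and Ziff \cite{VZ}, whose argument also gives Theorem~\ref{T.1}~(c). It was confirmed by Van \cite{Van}, following \cite{TV}. In that setting, steady states exist only at the critical mass, where they form a family of dilations of one profile \cite{DLP,MTV}. Diffusion leaves the threshold in place but reverses this picture: steady states exist exactly below the critical mass. At the critical mass, solutions drift along the family of non-diffusive steady states at a speed selected by the diffusion.

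\begin{theorem}\label{T.4}
Let $\gamma=1$, $B\equiv2$, and $K(x,y)=k_0+k_1(x+y)+\kappa xy$ with $k_0,k_1\ge0$ and $\kappa>0$. Let $\kappa\varrho=2$ and $f\in\mathcal C_\varrho$, and set
\[
\beta:=\mu+k_1\varrho\,,\qquad L(t):=\frac{M_2(\phi(t))}{\varrho}\,.
\]
Then $e^{\beta t}M_0(\phi(t))$ stays between two positive constants, and there is $L_\infty\in(0,\infty)$, depending on $f$, such that
\[
\lim_{t\to\infty}e^{-3\beta t}L(t)=L_\infty\,.
\]
Moreover,
\[
\lim_{t\to\infty}\frac1\varrho\int_0^\infty e^{-sx/L(t)}\,x\phi(t,x)\,\rd x=\Pi(s)\,,\qquad s>0\,,
\]
where $\Pi(s)\in(0,1)$ is the solution to $\Pi+s\Pi^3=1$.
\end{theorem}

The function $\Pi$ is the Laplace transform of the normalized profile found in \cite{DLP}. We leave open the uniqueness of steady states when \eqref{C1}--\eqref{C3} fail, for instance for concave kernels, as well as the continuation of solutions beyond $T_f$.

\medskip

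The proof of Theorem~\ref{T.2} combines two observations. First, under \eqref{C1} and \eqref{C3}, the nonlinear flow preserves the order $U_f\le U_g$, which is the convex order between distributions of equal mass. Second, the dilations of a steady state are strict super- and subsolutions for this order, the strictness being provided by the diffusion. We squeeze the solution between two such dilations, in the spirit of the sliding method \cite{BN} and of the squeezing technique for traveling waves \cite{Chen}. The variable \eqref{U} is used for the linear model in \cite{OFJM}. Related weak distances appear for pure coagulation in \cite{CLT,FL}. For Theorems~\ref{T.1} and~\ref{T.4} we also use the desingularized Laplace transform, as in \cite{MP,TV,Van}.

The paper is organized as follows. Section~\ref{S.2} contains the local theory and the equation for $U_\phi$. Bounds depending only on the mass are derived in Section~\ref{S.3}. The comparison principle is established in Section~\ref{S.4} and applied to the proof of Theorem~\ref{T.2} in Section~\ref{S.5}. Section~\ref{S.6} deals with the critical mass.

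\section{Auxiliary Results}\label{S.2}

From now on, \eqref{A}--\eqref{KB} are in force. We set $n_B:=\int_0^1B\,\rd\theta$ and $\delta_m:=1-\int_0^1\theta^mB\,\rd\theta\in(0,1)$ for $m>1$. The letters $C$ and $c$ denote positive constants depending on the coefficients and on $\varrho$. A prime denotes a derivative with respect to the variable other than time. Integrals without limits are taken over $(0,\infty)$.

The semigroup $e^{t\Delta}$ has the nonnegative kernel $(4\pi t)^{-1/2}\big(e^{-(x-y)^2/4t}-e^{-(x+y)^2/4t}\big)$. It is an analytic contraction semigroup on $X_0$ and on $X_1$, see \cite[Section~3]{LW1}, and it preserves $M_1$. The kernel gives, for $\alpha\in[0,1)$,
\begin{align}
&\|(e^{t\Delta}g)'\|_{X_0}\le Ct^{-1/2}\|g\|_{X_0}\,,\qquad|e^{t\Delta}g(z)|\le Ct^{-1}z\,\|g\|_{X_0}\,,\label{H1}\\
&e^{t\Delta}z^{-\alpha}\le C(\alpha)\,t^{-(1+\alpha)/2}z\,,\qquad e^{t\Delta}z=z\,,\qquad e^{t\Delta}z^3=z^3+6tz\,.\label{H2}
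\end{align}
We use Kato's inequality \cite{Kato} in the form
\[
\int u\,\mathbf 1_{\{g>0\}}\,g''\,\rd z\le\int u''g_+\,\rd z\,,\qquad u\ge0\,,\quad g(0)=0\,.
\]
We also use that a subsolution of an inhomogeneous heat equation, which vanishes at $z=0$ and grows at most polynomially, lies below the function given by Duhamel's formula.

\begin{proposition}\label{P.loc}
Given $A>0$, there is $\tau_A>0$ such that every $f\in\mathcal C_\varrho$ with $M_0(f)+M_2(f)\le A$ is the initial value of a solution on $[0,\tau_A]$. This solution satisfies $M_0+M_2\le C(A)$ on $[0,\tau_A]$ and
\begin{equation}\label{reg}
\|\phi'(t)\|_{X_0}+M_m(\phi(t))\le C(A,m,t_0)\,,\qquad 0<t_0\le t\le\tau_A\,,\quad m\ge0\,.
\end{equation}
Any two solutions with $M_0+M_2\le A$ on $[0,T]$ satisfy
\begin{equation}\label{stab}
\|\phi_1(t)-\phi_2(t)\|_{X_{0,1}}\le e^{C(A)t}\|\phi_1(0)-\phi_2(0)\|_{X_{0,1}}\,,\qquad t\in[0,T]\,.
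\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $K_n:=\min\{K,n\}$, and let nonnegative $f_n\in C_c^\infty((0,\infty))$ converge to $f$ in $X_{0,3}$. We apply \cite[Theorems~1.1 and~1.3]{LW2} with $\theta_0=1/2$ and $\theta=\xi=3/4$. They provide, for the bounded kernel $K_n$, a global nonnegative mass-conserving solution $\phi_n$ starting from $f_n$. For every $m>1$, it is continuous in $X_{0,m}$ and classical in $X_1\cap X_m$.

Diffusion and coagulation do not increase $M_0$. Moreover, $K_n\le C(1+x)(1+y)$, and $(x+y)^m-x^m-y^m\le C(m)(x^{m-1}y+xy^{m-1})$ for $m\ge2$. Hence the moments of $\phi_n$ satisfy
\begin{align*}
\frac{\rd M_0}{\rd t}&\le n_B(M_0+M_1)\,,\\
\frac{\rd M_m}{\rd t}&\le m(m-1)M_{m-2}+C(m)(M_1+M_2)(M_{m-1}+M_m)-\delta_mM_{m+\gamma}\,.
\end{align*}
The case $m=2$ yields $\tau_A$ and the bound on $M_0+M_2$. For $m\ge3$, H\"older's inequality then gives
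\[
\frac{\rd M_m}{\rd t}\le C(A,m)(1+M_m)-c(m)M_m^{1+\gamma/(m-1)}\quad\text{ on }[0,\tau_A]\,.
\]
Thus $M_3$ is bounded on $[0,\tau_A]$ uniformly in $n$, and $M_m(\phi_n(t))\le C(A,m)\,t^{-(m-1)/\gamma}$.

The bracket in \eqref{mild} is bounded in $X_0$ by $C(A)$. By \eqref{H1} and analyticity, the integral in \eqref{mild} is bounded in $W_1^1(0,\infty)$ and H\"older continuous in time in $X_0$, uniformly in $n$. Together with the bound on $M_3$, this makes $(\phi_n)$ relatively compact in $C([0,\tau_A],X_{0,2})$. Any cluster point solves \eqref{mild} and satisfies \eqref{reg}.

\medskip
\noindent\textbf{Step 2.} Let $g:=\phi_1-\phi_2$. We apply Kato's inequality with the weight $1+x$ and use the classical cancellation in the coagulation term \cite{St}. If $|\varphi(x)|\le1+x$ and $\varphi g=(1+x)|g|$, then
\[
[\varphi(x+y)-\varphi(x)-\varphi(y)]\,g(x)\le2(1+y)|g(x)|\,.
\]
The contribution of fragmentation is at most $(n_B-1)M_\gamma(|g|)$. Consequently,
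\[
\frac{\rd}{\rd t}\|g\|_{X_{0,1}}\le C\Big(1+\int(1+y)^2(\phi_1+\phi_2)\,\rd y\Big)\|g\|_{X_{0,1}}\,,
\]
and \eqref{stab} follows.
\end{proof}

Each $f\in\mathcal C_\varrho$ therefore has a unique maximal solution. By \eqref{mild}, \eqref{H1}, and \eqref{reg}, it is continuous on $(0,T_f)$ with values in $W_1^1(0,\infty)\cap X_m$ for all $m\ge0$. If $\varphi\in C^2([0,\infty))$ vanishes at zero and $\varphi''$ is bounded, then \eqref{mild} gives
\begin{equation}\label{weak}
\begin{split}
\frac{\rd}{\rd t}\int\varphi\phi\,\rd x&=\int\varphi''\phi\,\rd x+\int x^\gamma\Big[\int_0^1\varphi(\theta x)B(\theta)\,\rd\theta-\varphi(x)\Big]\phi(x)\,\rd x\\
&\quad+\frac12\iint K(x,y)\,[\varphi(x+y)-\varphi(x)-\varphi(y)]\,\phi(x)\phi(y)\,\rd x\rd y\,.
\end{split}
\end{equation}

For $g\in\mathcal C_\varrho$, the function $U_g$ is convex and nonincreasing, with $U_g(0)=\varrho$, $U_g''=g$, and $\|U_g\|_{X_0}=M_2(g)/2$. The function
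\[
V_g(z):=\varrho-U_g(z)=\int\min\{x,z\}\,g(x)\,\rd x
\]
is concave and nondecreasing, with $V_g(0)=0$ and $V_g'(0)=M_0(g)$. For a solution $\phi$, we write $U(t):=U_{\phi(t)}$ and $V(t):=V_{\phi(t)}$. We define
\begin{align*}
h(x,z)&:=x^{1+\gamma}\eta(z/x)\,\mathbf 1_{\{z<x\}}\,,\\
\chi(z;x,y)&:=(x+y-z)_+-(x-z)_+-(y-z)_+=\big|\{u\in(0,z):u<x\,,\ z-u<y\}\big|\,.
\end{align*}
Since $\eta$ is concave with $\eta(0)=\eta(1)=0$, we have $0\le h\le n_Bzx^\gamma$. Also, $0\le\chi\le\min\{x,y,z\}$ and
\begin{equation}\label{int}
\int h(x,z)\,\rd z=\frac{\delta_2}{2}x^{2+\gamma}\,,\qquad\int\chi(z;x,y)\,\rd z=xy\,.
\end{equation}

\begin{lemma}\label{L.U}
The function $U$ belongs to $C([0,T_f),X_0)\cap C^1((0,T_f),X_0)$ and is a classical solution to $\partial_tU=\mathcal N(\phi)$, where
\begin{equation}\label{N}
\mathcal N(g)(z):=g(z)-\int h(x,z)g(x)\,\rd x+\frac12\iint K(x,y)\chi(z;x,y)g(x)g(y)\,\rd x\rd y\,.
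\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi(x)=\int(x-z)_+u(z)\,\rd z$ with $u\in C_c^\infty((0,\infty))$ in \eqref{weak}. This gives the equation in the sense of distributions. For $t>0$, the function $\mathcal N(\phi)$ is continuous in $(t,z)$. By \eqref{int}, it is also continuous in $t$ with values in $X_0$.
\end{proof}

Two special cases will be used. If $\gamma=1$ and $B\equiv2$, then $h(x,z)=z(x-z)_+$, so that $\int h\phi\,\rd x=zU$. Next, put
\[
N(z):=\int_z^\infty\phi\,\rd x=V'(z)\,,\qquad Q(z):=\int_z^\infty x\phi\,\rd x\,.
\]
For the kernels $1$, $x+y$, and $xy$, the double integral in \eqref{N} equals $N*N$, $2N*Q$, and $Q*Q$, respectively, where $*$ is the convolution on $(0,z)$.

\section{Bounds Depending Only on the Mass}\label{S.3}

The absorption at $x=0$ controls the number of particles in all three regimes.

\begin{lemma}\label{L.M0}
For $t\in(0,T_f)$, we have $M_0(\phi(t))\le C(1+t^{-1/2})$.
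\end{lemma}

\begin{proof}
By Lemma~\ref{L.U}, $\partial_tV\le V''+n_BzM_\gamma(\phi)$. Since $V\le\varrho$, it follows from \eqref{H2} that, for $s<t$,
\[
V(t,z)\le Cz(t-s)^{-1/2}+n_Bz\int_s^t\big(M_0(\phi(\tau))+\varrho\big)\,\rd\tau\,.
\]
We divide by $z$, let $z\to0$, and apply Gronwall's lemma with $t-s\le1$.
\end{proof}

In view of Proposition~\ref{P.loc}, $T_f<\infty$ thus forces $M_2(\phi(t))\to\infty$ as $t\to T_f$.

Suppose now that $\kappa>0$. For $s>0$, we set
\[
F(t,s):=\int(1-e^{-sx})\phi(t,x)\,\rd x\,,\qquad G(t,s):=\varrho s-F(t,s)\,.
\]
Then $0<F<\varrho s$, the function $G$ is convex in $s$, and $G/s^2\to M_2(\phi)/2$ as $s\to0$. Taking $\varphi(x)=e^{-sx}-1+sx$ in \eqref{weak} and using \eqref{K} and \eqref{KB}, we obtain
\begin{equation}\label{G}
\partial_tG=\frac\kappa2(G')^2+G'-\frac{2G}s+E\,,\qquad0\le E\le s^2M_0(\phi)+\frac k2F^2+kFG'\,.
\end{equation}
We shall compare $G$ with the profile of \cite{DLP}. For $r\ge0$, define $q_*(r)\in[0,1)$ and $G_*(r)$ by
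\begin{equation}\label{prof}
r=\frac{q_*}{(1-q_*)^3}\,,\qquad G_*(r):=r(q_*+q_*^2)\,.
\end{equation}
Differentiation gives $G_*'=2q_*$, and $G_*(r)\sim r^2$ as $r\to0$.

\begin{lemma}\label{L.bar}
Let $\kappa>0$ and $0<\varrho'<2/\kappa$. If $M_0(\phi(t))\le A$ and $G(t,1)\le\varrho'$ on $[t_0,t_1)$, then
\[
M_2(\phi(t))\le C(A,\varrho')\Big(1+\frac1{t-t_0}\Big)\,,\qquad t\in(t_0,t_1)\,.
\]
\end{lemma}

\begin{proof}
Choose $\alpha$ and $\kappa'$ with $\varrho'<2\alpha$ and $\kappa<\kappa'<1/\alpha$. Then choose $q_0<1$ with $\alpha(q_0+q_0^2)>\varrho'$, and put $r_0:=q_0/(1-q_0)^3$. By \eqref{G} and Young's inequality,
\[
\partial_tG\le\frac{\kappa'}2(G')^2+G'-\frac{2G}s+C_0s^2
\]
for some $C_0=C_0(A,\varrho')$. Let $\ell(t):=\ell_0(1+1/(t-t_0))$ with $\ell_0\ge r_0$, and let $\bar G:=\alpha G_*(\ell s)/\ell$. With $q=q_*(\ell s)$, we compute
\[
\partial_t\bar G-\frac{\kappa'}2(\bar G')^2-\bar G'+\frac{2\bar G}s-C_0s^2=q^2\Big[2\alpha(1-\kappa'\alpha)+\frac{\alpha\,\partial_t\ell}{\ell^2(1-q)^2}-\frac{C_0}{\ell^2(1-q)^6}\Big]\,.
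\]
Since $|\partial_t\ell|/\ell^2\le1/\ell_0$, this is positive for $0<s\le r_0/\ell(t)$ once $\ell_0$ is large enough.

Fix $t_2\in(t_0,t_1)$ and consider the region $\{t_0<t\le t_2\,,\ 0\le s\le r_0/\ell(t)\}$. It shrinks to the point $(t_0,0)$ as $t\to t_0$. On $s=0$ we have $G=\bar G=0$. On $s=r_0/\ell(t)\le1$, convexity gives $G/s\le\varrho'<\bar G/s$. At a positive maximum of $G-\bar G$ we would therefore have $G'=\bar G'$ and
\[
0\le\partial_t(G-\bar G)\le-\frac{2(G-\bar G)}{s}<0\,,
\]
which is absurd. Hence $G\le\bar G$ in the region. Letting $s\to0$ gives $M_2(\phi(t))\le2\alpha\ell(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}~(a) and~(c)]
(a) If $\kappa=0$, then \eqref{weak} with $\varphi=x^2$ and H\"older's inequality give
\[
\frac{\rd M_2}{\rd t}\le2M_0+k(\varrho^2+2\varrho M_2)-\delta_2\varrho^{-\gamma}M_2^{1+\gamma}\,.
\]
If $\kappa>0$, then Lemma~\ref{L.bar} applies with $\varrho'=\varrho$. In both cases, Lemma~\ref{L.M0} shows that $M_0+M_2\le C(t_0)$ on $[t_0/2,T_f)$. Therefore $T_f=\infty$, and \eqref{univ} follows from \eqref{reg} by restarting the solution shortly before time $t$.

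For the steady state we use the dynamical fixed point argument of \cite{EMRR}. The set $\mathcal C_\varrho$ is closed and convex in $X_{0,3}$. For $t>0$, the map $\mathcal S_t:f\mapsto\phi(t)$ sends it into a compact subset of itself, by \eqref{univ}. This map is continuous, by \eqref{stab} and compactness. Schauder's theorem provides a fixed point $g_n$ of $\mathcal S_{2^{-n}}$. Since $g_n\in\mathcal S_1(\mathcal C_\varrho)$, a subsequence converges. Its limit is fixed by $\mathcal S_t$ for all dyadic $t>0$, and hence for all $t>0$.

\medskip
\noindent(c) We have $V''\le0$, $U\le\varrho$, and $(Q*Q)(z)\ge zQ(z)^2$. Lemma~\ref{L.U} thus gives $\partial_tV\le z\big(\varrho-\kappa Q(z)^2/2\big)$. We integrate in time, divide by $z$, and let $z\to0$ to find
\[
0\le M_0(\phi(t))\le M_0(f)+t\Big(\varrho-\frac{\kappa\varrho^2}2\Big)\,,\qquad t\in[0,T_f)\,.\qedhere
\]
\end{proof}

\section{The Comparison Principle}\label{S.4}

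In this section and the next, we also assume \eqref{C1}--\eqref{C3}. The key fact is that all the nonlocal terms in the equation for a difference $U_{g_1}-U_{g_2}$ have a positive sign.

\begin{lemma}\label{L.lin}
Let $g_1,g_2\in\mathcal C_\varrho$, $\bar g:=(g_1+g_2)/2$, and $W:=U_{g_1}-U_{g_2}$. Then
\begin{equation}\label{lin}
\mathcal N(g_1)-\mathcal N(g_2)=W''-\Lambda W+\int j(\cdot,x)W(x)\,\rd x\,,
\end{equation}
where $\Lambda(z):=z^\gamma+\int K(z,y)\bar g(y)\,\rd y$ and
\begin{align*}
j(z,x)&:=x^{\gamma-1}\,\Xi(z/x)\,\mathbf 1_{\{z<x\}}+K(x,z-x)\,\bar g(z-x)\,\mathbf 1_{\{x<z\}}\\
&\quad+\int\big[2\partial_xK(x,y)\,\mathbf 1_{\{z-y<x<z\}}+\partial_x^2K(x,y)\,\chi(z;x,y)\big]\,\bar g(y)\,\rd y\,.
\end{align*}
The kernel $j$ is nonnegative and satisfies
\begin{align}
&\int j(z,x)\,\rd z-\Lambda(x)\le2k\big(\varrho+M_{1+\gamma}(\bar g)\big)-\delta_2x^\gamma\,,\label{j1}\\
&j(z,x)\le C\big(1+\|\bar g\|_{L_\infty}+M_0(\bar g)\big)\,(z^{\gamma-1}+z^3)\,.\label{j2}
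\end{align}
\end{lemma}

\begin{proof}
By symmetry, the left-hand side of \eqref{lin} equals
\[
W''(z)-\int h(x,z)W''(x)\,\rd x+\int\bar g(y)\int K(x,y)\chi(z;x,y)W''(x)\,\rd x\,\rd y\,.
\]
We integrate by parts twice in $x$. Both $h(\cdot,z)$ and $K(\cdot,y)\chi(z;\cdot,y)$ are Lipschitz continuous and vanish at $x=0$. Moreover, $W(0)=0$ because the masses are equal, $W'$ is bounded, and $W$ and $xW'$ vanish at infinity. There are thus no boundary terms. Using $\eta'(1)=-1$ and $\eta''=-B$, we find, as measures in $x>0$,
\begin{align*}
\partial_x^2h&=z^\gamma\,\mathsf d_z-x^{\gamma-1}\,\Xi(z/x)\,\mathbf 1_{\{x>z\}}\,,\\
\partial_x^2(K\chi)&=K\,(\mathbf 1_{\{y<z\}}\mathsf d_{z-y}-\mathsf d_z)+2\partial_xK\,\mathbf 1_{\{z-y<x<z\}}+\partial_x^2K\,\chi\,,
\end{align*}
where $\mathsf d_z$ is the Dirac mass at $z$. This proves \eqref{lin}, and $j\ge0$ by \eqref{C1} and \eqref{C3}.

Since $\int_0^1\eta\,\rd\theta=\delta_2/2$, we have $\int_0^1\Xi\,\rd\theta=1-(1+\gamma)(2+\gamma)\delta_2/2\le1-\delta_2$. Together with \eqref{int}, this gives
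\[
\int j(z,x)\,\rd z-\Lambda(x)\le-\delta_2x^\gamma+\int(2\partial_xK+x\partial_x^2K)\,y\,\bar g(y)\,\rd y\,,
\]
and \eqref{j1} follows from \eqref{C1}. For \eqref{j2}, we use that $\Xi$ is bounded, that $K(x,z-x)\le C(1+z^2)$, and that $\chi\le x$.
\end{proof}

\begin{lemma}\label{L.Kato}
Let $g_1(t),g_2(t)\in\mathcal C_\varrho$, each being a solution or independent of time. Assume that $W:=U_{g_1}-U_{g_2}$ satisfies
\[
\partial_tW=\mathcal N(g_1)-\mathcal N(g_2)-\sigma\,,\qquad0\le\sigma\in X_0\,.
\]
Then $P:=W_+$ vanishes at $z=0$ and satisfies
\begin{equation}\label{sub}
\partial_tP\le P''+\int j(\cdot,x)P(x)\,\rd x
\end{equation}
in the sense of distributions. Furthermore, for a.e. $t$,
\begin{equation}\label{L1}
\frac{\rd}{\rd t}\|P\|_{X_0}\le\int\Big[2k\big(\varrho+M_{1+\gamma}(\bar g)\big)-\delta_2z^\gamma\Big]P\,\rd z-\int\sigma\,\mathbf 1_{\{P>0\}}\,\rd z\,.
\end{equation}
\end{lemma}

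\begin{proof}
All terms in \eqref{lin} belong to $X_0$, because $g_i\in X_3$. We multiply the equation by $\mathbf 1_{\{W>0\}}$ and use Kato's inequality. Since $j\ge0$, we have $\mathbf 1_{\{W>0\}}\int jW\,\rd x\le\int jP\,\rd x$. Dropping the terms with $\Lambda$ and $\sigma$ gives \eqref{sub}. Keeping them, integrating in $z$, and using \eqref{j1} gives \eqref{L1}.
\end{proof}

With $\sigma=0$, Gronwall's lemma yields the comparison principle.

\begin{corollary}
If $f_1,f_2\in\mathcal C_\varrho$ satisfy $U_{f_1}\le U_{f_2}$, then $U_{\phi_1(t)}\le U_{\phi_2(t)}$ as long as both solutions exist.
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{P.3}]
Here $\Xi\equiv0$. By \eqref{lin}, the function $W:=U_{\phi_1}-U_{\phi_2}$ solves
\[
\partial_tW=W''-zW+k_0\big(\bar\phi*W-M_0(\bar\phi)W\big)\,,\qquad W(t,0)=0\,,
\]
with $\bar\phi:=(\phi_1+\phi_2)/2$. Young's convolution inequality gives $\|\bar\phi*W\|_{L_2}\le M_0(\bar\phi)\|W\|_{L_2}$. Hence
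\[
\frac12\frac{\rd}{\rd t}\|W\|_{L_2}^2\le-\int\big[(W')^2+zW^2\big]\,\rd z\le-\alpha_1\|W\|_{L_2}^2\,,
\]
since $\alpha_1$ is the first Dirichlet eigenvalue of $-\partial_z^2+z$ on $(0,\infty)$.
\end{proof}

\section{Steady States and Convergence}\label{S.5}

Let $\kappa\varrho<2$, and fix a steady state $\psi\in\mathcal C_\varrho$ given by Theorem~\ref{T.1}~(a). For $\lambda>0$, we set
\[
\psi_\lambda(x):=\lambda^{-2}\psi(x/\lambda)\,,\qquad U_\lambda(z):=U_{\psi_\lambda}(z)=U_\psi(z/\lambda)\,.
\]
Then $\psi_\lambda\in\mathcal C_\varrho$, and $U_\lambda$ is nondecreasing in $\lambda$.

\begin{lemma}\label{L.dil}
The steady state belongs to $C^1([0,\infty))$, is positive on $(0,\infty)$, and satisfies $\psi'(0)>0$. Moreover,
\begin{equation}\label{dil}
\sign(1-\lambda)\,\mathcal N(\psi_\lambda)\ge|\lambda^{2+\gamma}-1|\,\psi_\lambda\,,\qquad\lambda>0\,.
\end{equation}
\end{lemma}

\begin{proof}
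By \eqref{mild}, we have $\psi(0)=0$ and $-\psi''=\mathcal F(\psi)+\mathcal K(\psi)\in X_0$. Thus $\psi\in C^1([0,\infty))$, and $\psi''\le C(R)\psi$ on each interval $(0,R)$. The strong maximum principle and Hopf's lemma give the first statement. Next, a change of variables shows that
\begin{align*}
\mathcal N(\psi_\lambda)(\lambda z)&=\lambda^{-2}\psi(z)-\lambda^\gamma\int h(x,z)\psi(x)\,\rd x\\
&\quad+\frac1{2\lambda}\iint K(\lambda x,\lambda y)\chi(z;x,y)\psi(x)\psi(y)\,\rd x\rd y\,.
\end{align*}
For $\lambda\ge1$, condition \eqref{C2} and $\mathcal N(\psi)=0$ bound the right-hand side from above by $(\lambda^{-2}-\lambda^\gamma)\psi(z)=(1-\lambda^{2+\gamma})\psi_\lambda(\lambda z)$. For $\lambda\le1$, the inequality is reversed.
\end{proof}

Let $\phi$ be the solution with initial value $f\in\mathcal C_\varrho$. No constant in this section depends on $f$. We measure how far $U$ overshoots the barrier $U_\lambda$ by
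\[
P_\lambda:=\begin{cases}(U-U_\lambda)_+\,,&\lambda>1\,,\\(U_\lambda-U)_+\,,&\lambda<1\,,\end{cases}\qquad D_\lambda(t):=\|P_\lambda(t)\|_{X_0}\,.
\]
By \eqref{dil}, Lemma~\ref{L.Kato} applies to $P_\lambda$ with $\bar g=(\phi+\psi_\lambda)/2$ and $\sigma=|\mathcal N(\psi_\lambda)|$. Put $\bar\lambda:=\max\{1,\lambda\}$. By \eqref{univ} and $M_{1+\gamma}(\psi_\lambda)=\lambda^\gamma M_{1+\gamma}(\psi)$, there is $C_1$ such that
\[
1+2k\big(\varrho+M_{1+\gamma}(\bar g)\big)\le C_1\bar\lambda^\gamma\,,\qquad t\ge1\,.
\]
With $R:=(C_1/\delta_2)^{1/\gamma}$, we deduce from \eqref{L1} that, for a.e. $t\ge1$,
\begin{equation}\label{key}
\frac{\rd D_\lambda}{\rd t}+D_\lambda\le\int_0^{R\bar\lambda}\Big(C_1\bar\lambda^\gamma P_\lambda-|\lambda^{2+\gamma}-1|\,\psi_\lambda\,\mathbf 1_{\{P_\lambda>0\}}\Big)\,\rd z\,.
\end{equation}
Only a bounded range of sizes can thus prevent $D_\lambda$ from decaying. We first trap the solution between two distant barriers.

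\begin{lemma}\label{L.trap}
There is $\lambda_0>1$ such that $D_{\lambda_0}(t)+D_{1/\lambda_0}(t)\le Ce^{-t}$ for $t\ge1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{C3}, $h(\cdot,z)$ is concave on $[z,\infty)$, with slope $z^\gamma$ at $x=z$. Hence $h(x,z)\le z^\gamma(x-z)_+$, and $\partial_tU\ge U''-z^\gamma U$. Since $U\ge0$ and $U(t,0)=\varrho$, the strong maximum principle on $(t-1,t)\times(0,2R)$ provides $c_0>0$, independent of $f$, such that $U(t,R)\ge c_0$ for $t\ge1$. In view of \eqref{univ}, there is thus $A$ such that $\psi$ and all $\phi(t)$, $t\ge1$, belong to
\[
\mathcal A:=\{g\in\mathcal C_\varrho\ :\ M_0(g)\le A\,,\ M_2(g)\le A\,,\ U_g(R)\ge c_0\}\,.
\]

\medskip
\noindent\textbf{Step 2.} We claim that, for $\lambda_0$ large enough and all $g_1,g_2\in\mathcal A$,
\begin{equation}\label{trap}
U_{g_2}(z)\le U_{g_1}(z/\lambda_0)\,,\qquad0\le z\le R\lambda_0\,.
\end{equation}
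Since $(x-z)_+\le x^2/(4z)$, we have $U_{g_2}(z)\le A/(4z)$. Thus $V_{g_2}(z_1)\ge\varrho/2$ for $z_1:=A/(2\varrho)$, and concavity gives $V_{g_2}(z)\ge(\varrho/2)\min\{z/z_1,1\}$. On the other hand, $V_{g_1}(z/\lambda_0)\le Az/\lambda_0$. If $\lambda_0\ge2Az_1/\varrho$, this proves \eqref{trap} for $z\le\varrho\lambda_0/(2A)$. For the remaining values of $z$,
\[
U_{g_2}(z)\le\frac{A^2}{2\varrho\lambda_0}\le c_0\le U_{g_1}(z/\lambda_0)\,,
\]
provided $\lambda_0$ is large enough.

\medskip
\noindent\textbf{Step 3.} We apply \eqref{trap} to the pairs $(\psi,\phi(t))$ and $(\phi(t),\psi)$. It follows that $P_{\lambda_0}(t)=0$ on $[0,R\lambda_0]$ and $P_{1/\lambda_0}(t)=0$ on $[0,R]$. For these two values of $\lambda$, the right-hand side of \eqref{key} vanishes, while $D_\lambda(1)\le A\lambda_0$.
\end{proof}

The next lemma shows that every barrier absorbs an overshoot which is small compared with its distance to $\psi$.

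\begin{lemma}\label{L.sq}
There are $\varepsilon>0$ and $C_2$ with the following property. If $0<|\log\lambda|\le\log\lambda_0$, $t_0\ge1$, and $D_\lambda(t_0)\le\varepsilon|\log\lambda|$, then
\[
D_\lambda(t)\le C_2e^{-(t-t_0)}D_\lambda(t_0)\,,\qquad t\ge t_0\,.
\]
\end{lemma}

\begin{proof}
All constants below are uniform in $\lambda\in[1/\lambda_0,\lambda_0]$. By \eqref{key}, there is $C_3\ge1$ such that
\begin{equation}\label{growth}
D_\lambda(t)\le C_3D_\lambda(s)\,,\qquad1\le s\le t\le s+1\,.
\end{equation}
By \eqref{univ}, $\bar g$ is bounded in $L_\infty\cap X_0$ for $t\ge1$. Hence \eqref{sub} and \eqref{j2} give
\[
\partial_tP_\lambda\le P_\lambda''+C(z^{\gamma-1}+z^3)D_\lambda\,.
\]
We apply Duhamel's formula on $[t-1,t]$ and use \eqref{H1}, \eqref{H2}, and \eqref{growth}. Since $\tau^{(\gamma-2)/2}$ is integrable near $\tau=0$, we obtain
\[
P_\lambda(t,z)\le Cz\,D_\lambda(t-1)\,,\qquad t\ge2\,,\quad0\le z\le R\lambda_0\,.
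\]
On the same interval, Lemma~\ref{L.dil} gives $|\lambda^{2+\gamma}-1|\,\psi_\lambda(z)\ge cz|\log\lambda|$. There is thus $\varepsilon_1>0$ such that the integrand in \eqref{key} is nonpositive at time $t$ whenever $D_\lambda(t-1)\le\varepsilon_1|\log\lambda|$.

Take $\varepsilon:=\varepsilon_1/C_3$. By \eqref{growth}, $D_\lambda\le\varepsilon_1|\log\lambda|$ on $[t_0,t_0+1]$. Therefore $\rd D_\lambda/\rd t\le-D_\lambda$ on $[t_0+1,t_0+2]$, and the same bound on $D_\lambda$ holds there. By induction, $\rd D_\lambda/\rd t\le-D_\lambda$ for a.e. $t\ge t_0+1$. The claim follows with $C_2:=eC_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.2}]
For $\lambda,\lambda'\in[1/\lambda_0,\lambda_0]$, the monotonicity of $U_\lambda$ gives
\begin{equation}\label{lip}
\|U_\lambda-U_{\lambda'}\|_{X_0}=\frac{M_2(\psi)}2|\lambda-\lambda'|\le C_4|\log\lambda-\log\lambda'|\,.
\end{equation}
Choose $\vartheta\in[1/2,1)$ with $C_4(1-\vartheta)\le\varepsilon/4$, and $T>0$ with $C_2e^{-T}\le1/4$. Define $\lambda_n$ by $\log\lambda_n=\vartheta^n\log\lambda_0$. By Lemma~\ref{L.trap}, there is $t_0\ge1$, independent of $f$, such that
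\begin{equation}\label{ind}
\max\{D_{\lambda_n}(t_n),D_{1/\lambda_n}(t_n)\}\le\varepsilon\log\lambda_n\,,\qquad t_n:=t_0+nT\,,
\end{equation}
holds for $n=0$. If \eqref{ind} holds for some $n$, then Lemma~\ref{L.sq} and \eqref{lip} give
\[
D_{\lambda_{n+1}}(t_{n+1})\le D_{\lambda_n}(t_{n+1})+C_4(1-\vartheta)\log\lambda_n\le\frac\varepsilon2\log\lambda_n\le\varepsilon\log\lambda_{n+1}\,,
\]
and likewise for $1/\lambda_{n+1}$. So \eqref{ind} holds for all $n$. Using Lemma~\ref{L.sq} and \eqref{lip} once more, we find for $t\in[t_n,t_{n+1}]$
\[
\|U(t)-U_\psi\|_{X_0}\le D_{\lambda_n}(t)+D_{1/\lambda_n}(t)+2C_4\log\lambda_n\le C\vartheta^n\,.
\]
Consequently, $\|U(t)-U_\psi\|_{X_0}\le Ce^{-6\omega t}$ for $t\ge1$, with $6\omega:=|\log\vartheta|/T$.

We now apply the Landau-Kolmogorov inequality $\|W''\|_{X_0}\le C\|W\|_{X_0}^{1/3}\|W'''\|_{X_0}^{2/3}$ to $W=U(t)-U_\psi$. With \eqref{univ}, it gives $\|\phi(t)-\psi\|_{X_0}\le Ce^{-2\omega t}$. The estimate in $X_m$ follows from \eqref{univ} and $\|g\|_{X_m}^2\le\|g\|_{X_0}\|g\|_{X_{2m}}$. Applied to any other steady state in $\mathcal C_\varrho$, it proves uniqueness.
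\end{proof}

\section{The Critical Mass}\label{S.6}

We now assume only \eqref{A}--\eqref{KB} and $\kappa\varrho=2$. Replacing $(\phi,K)$ by $(\kappa\phi,K/\kappa)$, we may take $\kappa=1$ and $\varrho=2$. In this section, constants may depend on $f$. Put
\[
S(z):=2-Q(z)=\int_0^zx\phi\,\rd x=V(z)-zV'(z)\,.
\]
Since $\int_0^zS=2\int_0^zV-zV$, we have $\frac12Q*Q=2z-4\int_0^zV+2zV+\frac12S*S$. Lemma~\ref{L.U} therefore becomes
\begin{equation}\label{V}
\partial_tV=\mathcal LV-\frac12S*S-\frac12\iint(K-xy)\,\chi\,\phi\phi\,\rd x\rd y\,,\qquad\mathcal LV:=V''-3zV+4\int_0^zV\,.
\end{equation}
The terms which do not involve $V$ have canceled. The decay of $V$ is governed by a positive eigenfunction of the adjoint of $\mathcal L$.

\begin{lemma}\label{L.w}
The function $\Theta$ in \eqref{Theta} has a largest zero $-\zeta_*<0$. The function $w(z):=\Theta(3^{1/3}z-\zeta_*)$ is positive on $(0,\infty)$, decays faster than exponentially together with its derivatives, and solves
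\begin{equation}\label{w}
w''-3zw+4\int_z^\infty w=-\mu w\,,\qquad w(0)=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $I(\zeta):=\int r^{-1/3}\Ai(\zeta+r)\,\rd r$, so that $\Theta=I''$. Airy's equation gives $I''=\zeta I+\int r^{2/3}\Ai(\zeta+r)\,\rd r$. Differentiating and integrating by parts, we get $I'''=\zeta I'+I/3$. One more differentiation yields
\[
\Theta''=\zeta\Theta-\frac43\int_\zeta^\infty\Theta\,.
\]
On $[0,\infty)$ we have $\Theta>0$, because $\Ai''(\zeta)=\zeta\Ai(\zeta)>0$ for $\zeta>0$. If $\Theta$ were positive on $\mathbb R$, then $\Theta''\le-\Theta$ on $(-\infty,-1]$, which Sturm's comparison theorem forbids. So $\zeta_*>0$ is well defined, and a change of variables gives \eqref{w}. The decay is inherited from $\Ai$.
\end{proof}

We set $p(t):=\int wV(t)\,\rd z>0$. By concavity,
\[
\min\{z,1\}V(t,1)\le V(t,z)\le\max\{z,1\}V(t,1)\,,
\]
and hence
\begin{equation}\label{pV}
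c\min\{z,1\}\,p(t)\le V(t,z)\le C(1+z)\,p(t)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.1}~(b)]
Since $\chi\le\min\{x,y,z\}$, assumption \eqref{K} implies
\[
\frac12\iint K\chi\,\phi\phi\,\rd x\rd y\le2z+k\Big(\frac{M_0(\phi)}2+2\Big)V\,.
\]
By Lemma~\ref{L.M0}, $M_0(\phi)$ is bounded on $[0,T_f)$. Lemma~\ref{L.U} thus gives $\partial_tV\ge V''-(z+C)V$. Testing with $\sin z$ on $(0,\pi)$, we obtain $\int_0^\pi V(t,z)\sin z\,\rd z\ge ce^{-Ct}$. Therefore
\[
F(t,1)\ge(1-e^{-1})V(t,1)\ge ce^{-Ct}\,.
\]
If $T_f$ were finite, then $G(t,1)=2-F(t,1)$ would stay below some $\varrho'<2$ on $[0,T_f)$. By Lemma~\ref{L.bar}, $M_2$ would be bounded near $T_f$, a contradiction. So $T_f=\infty$.

Next, $\partial_tV\le\mathcal LV$ by \eqref{V}, and \eqref{w} gives $\rd p/\rd t\le-\mu p$. Since $S\le V$, the stated bound follows from \eqref{pV}.
\end{proof}

From now on, $K=k_0+k_1(x+y)+xy$, so that $\beta=\mu+2k_1$. We first describe the solution on bounded ranges of sizes.

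\begin{lemma}\label{L.inner}
We have $ce^{-\beta t}\le V(t,1)\le M_0(\phi(t))\le Ce^{-\beta t}$. As $t\to\infty$, $e^{\beta t}V(t)$ converges locally uniformly on $[0,\infty)$ to a nonzero function $Y_\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Since $N*Q=2V-N*S$, equation \eqref{V} reads
\[
\partial_tV=\mathcal LV-2k_1V+\mathcal R\,,\qquad\mathcal R:=-\frac12S*S+k_1N*S-\frac{k_0}2N*N\,.
\]
By monotonicity and concavity,
\[
S*S\le zV^2\,,\qquad N*S\le V^2\,,\qquad(N*N)(z)\le2N(z/2)V(z/2)\le\frac{4V(z)^2}z\,.
\]
As $w(z)\le Cz$, it follows from \eqref{pV} that $\int w|\mathcal R|\,\rd z\le Cp^2$. Hence
\[
\Big|\frac{\rd}{\rd t}\log p+\beta\Big|\le Cp\le Ce^{-\mu t}\,,
\]
and $e^{\beta t}p(t)$ converges to some $p_\infty\in(0,\infty)$.

By \eqref{pV}, this gives $V(t,1)\ge ce^{-\beta t}$ and $V\le C(1+z)e^{-\beta t}$. Moreover, $\partial_tV\le\mathcal LV\le V''+zV$. Duhamel's formula on $[t-1,t]$ and \eqref{H2} then yield $V(t,z)\le Ce^{-\beta t}(z+z^3)$ for $t\ge1$. Letting $z\to0$ gives the upper bound on $M_0$.

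\medskip
\noindent\textbf{Step 2.} The functions $Y(t):=e^{\beta t}V(t)$ vanish at zero and are uniformly Lipschitz continuous. They thus form a relatively compact set for locally uniform convergence. They solve
\begin{equation}\label{Y}
\partial_tY=(\mathcal L+\mu)Y+e^{\beta t}\mathcal R\,,\qquad e^{\beta t}\int w|\mathcal R|\,\rd z\le Ce^{-\beta t}\,.
\end{equation}
We use the relative entropy argument of \cite{MMP}. Let $\tau>0$ and $Z(t):=Y(t+\tau)-Y(t)$. By Kato's inequality and \eqref{w},
\begin{equation}\label{ent}
\frac{\rd}{\rd t}\int w|Z|\,\rd z\le-\mathcal D(Z)+Ce^{-\beta t}\,,\qquad\mathcal D(Z):=8\int w(z)\min\Big\{\int_0^zZ_+\,,\int_0^zZ_-\Big\}\,\rd z\,.
\end{equation}
Hence $\int w|Z|\,\rd z$ has a limit, and $\mathcal D(Z)$ is integrable in time. Along some sequence of times, $Z$ therefore converges to a function $Z_\infty$ with $\mathcal D(Z_\infty)=0$. This means that $Z_\infty$ does not change sign. Since $\int wZ_\infty\,\rd z=p_\infty-p_\infty=0$, we have $Z_\infty=0$. Thus $\int w|Z(t)|\,\rd z\to0$ as $t\to\infty$.

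Now suppose that $Y(t_n)\to Y_\infty$ with $t_n\to\infty$. We have just shown that $Y(t_n+\tau)\to Y_\infty$ for all $\tau>0$. Integrating \eqref{Y} over $(t_n,t_n+1)$ and passing to the limit in the sense of distributions, we get $(\mathcal L+\mu)Y_\infty=0$. In particular $Y_\infty\in C^2([0,\infty))$, and \eqref{ent} also holds for $Z=Y-Y_\infty$. So $\int w|Y(t)-Y_\infty|\,\rd z$ has a limit, which must be zero. Finally, $\int wY_\infty\,\rd z=p_\infty>0$.
\end{proof}

It remains to transfer this information to large sizes, that is, to small values of the Laplace variable.

\begin{proof}[Proof of Theorem~\ref{T.4}]
The statement on $M_0$ is contained in Lemma~\ref{L.inner}. Since $F(t,s)=s^2\int e^{-sz}V(t,z)\,\rd z$, that lemma also gives
\begin{equation}\label{Finf}
\lim_{t\to\infty}e^{\beta t}F(t,s)=F_\infty(s)\in(0,\infty)\,,\qquad s>0\,.
\end{equation}

\medskip
\noindent\textbf{Step 1.} We express $G$ through a local scale. Since $0<G/s<2$, we can define $q=q(t,s)\in(0,1)$ and $\ell=\ell(t,s)>0$ by
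\[
\frac Gs=q+q^2\,,\qquad\ell:=\frac q{s(1-q)^3}\,.
\]
Then $G=G_*(\ell s)/\ell$ and $F=s(1-q)(2+q)$. Moreover, $\ell(t,s)\to M_2(\phi(t))/2=L(t)$ as $s\to0$. With $v:=\log\ell$ and $\Sigma:=sq(1-q)$, we have $\partial_tG=\Sigma\,\partial_tv$ and $G'=2q+\Sigma v'$. Since
\[
\frac12(G')^2+G'-\frac{2G}s=(G'-2q)\Big(1+q+\frac{G'}2\Big)\,,
\]
equation \eqref{G} turns into the transport equation
\begin{equation}\label{tr}
\partial_tv-\Big(1+q+\frac{G'}2\Big)v'=\frac E\Sigma\,.
\end{equation}
Its speed lies in $[1,3]$.

\medskip
\noindent\textbf{Step 2.} We show that $E/\Sigma$ is bounded for $s\in(0,1]$ and large $t$. As $G'$ is concave and vanishes at $s=0$, we have $G'\le2G/s\le4q$; the first of these inequalities is also used in \cite{Van}. It implies that $G/s^2$ is nonincreasing. For large $t$, we thus have $G(t,s)\ge s^2G(t,1)\ge s^2$, and so $q\ge G/(2s)\ge s/2$.

Next, the concavity of $F$ and Lemma~\ref{L.inner} give $F(t,s)\ge sF(t,1)\ge csM_0(\phi(t))$. Finally, $\Sigma\ge qF/3$ and $F\le2s$. We conclude from \eqref{G} that
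\[
0\le\frac E\Sigma\le\frac3q\Big(\frac{s^2M_0(\phi)}F+\frac k2F+kG'\Big)\le C\,.
\]

\medskip
\noindent\textbf{Step 3.} Let $0<s\le s_0\le1$ and let $t$ be large. The backward characteristic of \eqref{tr} through $(t,s)$ reaches $s_0$ at a time $t-\tau$ with $0\le\tau\le s_0$. By Step~2,
\[
|v(t,s)-v(t-\tau,s_0)|\le Cs_0\,.
\]
For fixed $s_0$, we have $q(t,s_0)\to1$, and therefore $\ell(t,s_0)\sim27s_0^2/F(t,s_0)^3$ as $t\to\infty$. By \eqref{Finf}, $v(t,s_0)-3\beta t$ converges to a real number $v_\infty(s_0)$. Consequently,
\begin{equation}\label{match}
\limsup_{t\to\infty}\ \sup_{0<s\le s_0}|v(t,s)-3\beta t-v_\infty(s_0)|\le Cs_0\,,
\end{equation}
with $C$ independent of $s_0$. In particular, $|v_\infty(s)-v_\infty(s_0)|\le Cs_0$ for $s\le s_0$. So $v_\infty(s_0)$ has a finite limit as $s_0\to0$, which we call $\log L_\infty$. Letting first $s\to0$ and then $s_0\to0$ in \eqref{match}, we obtain $e^{-3\beta t}L(t)\to L_\infty$.

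Since $L(t)\to\infty$, estimate \eqref{match} also shows that $\ell(t,s/L(t))/L(t)\to1$ for each $s>0$. Hence $L(t)\,G(t,s/L(t))\to G_*(s)$. These functions are convex in $s$, so their derivatives converge as well, and
\[
\frac12\int e^{-sx/L(t)}x\phi(t,x)\,\rd x=1-\frac12G'\big(t,s/L(t)\big)\longrightarrow1-q_*(s)\,.
\]
By \eqref{prof}, $1-q_*(s)=\Pi(s)$.
\end{proof}

\end{document}
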